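\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\hE}{\widehat{E}}
\DeclareMathOperator{\FM}{FM}
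\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Coh}{Coh}

\title[The inverse Galois problem for convolution]{The inverse Galois problem for convolution via the Fourier--Mukai transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which linear algebraic groups are Tannaka groups of perverse sheaves on a complex elliptic curve, together with the representations and singular points that can accompany them. In particular, every connected group occurs, including the exceptional groups $F_4$, $E_7$ and $E_8$. We deduce that a complex abelian variety realizes all connected linear algebraic groups if and only if it contains an elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex abelian variety, with addition map $a:A\times A\to A$. The convolution of two perverse sheaves on $A$ is $P*Q=Ra_*(P\boxtimes Q)$. The Euler characteristic $\chi(P)$ of a perverse sheaf is nonnegative \cite{FK}, and $P$ is called \emph{negligible} if $\chi(P)=0$. We write $\cT(A)$ for the quotient of the abelian category of perverse sheaves by the negligible ones, and $\delta_x$ for the rank one skyscraper sheaf at $x\in A$.

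Kr\"amer and Weissauer \cite{KW} attach a group to every perverse sheaf.

\begin{thm}[Kr\"amer--Weissauer]\label{T:KW}
Convolution makes $\cT(A)$ a rigid abelian tensor category with unit $\delta_0$. The rigid abelian tensor subcategory $\langle P\rangle$ generated by an object $P$ is equivalent to the category of representations of a linear algebraic group $G(P)$, and $P$ corresponds to a faithful representation $V(P)$ of dimension $\chi(P)$. The objects of dimension one are the $\delta_x$.
\end{thm}

The \emph{Tannaka group} $G(P)$ has been applied to the Schottky problem \cite{Kr21} and to the Shafarevich conjecture for hypersurfaces in abelian varieties \cite{LS}. The inverse Galois problem for convolution asks which groups and representations arise in this way; see \cite{Kr21}. Curves and theta divisors give classical groups, but exceptional groups have been hard to find. Kr\"amer obtained $E_6$ on the intermediate Jacobian of a cubic threefold \cite{Kr16}. The group $G_2$ on elliptic curves is the subject of work of Katz \cite{Ka} and of Collas--Dettweiler--Reiter--Sawin \cite{CDRS}. As far as we know, groups of type $F_4$, $E_7$ and $E_8$ had not been realized on any abelian variety.

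Two general restrictions are known, and we state them for an elliptic curve $E$. Let $m_x(P)$ be the dimension of the space of vanishing cycles of $P$ at $x\in E$, and put
$$Z(P)=\sum_{x\in E}m_x(P)[x].$$
This zero-cycle is the general fiber of the Gauss map of the characteristic cycle of $P$, and its degree is $\chi(P)$. For a diagonalizable group $D$, we denote its character group by $X(D)$, and the weight spaces of a representation $W$ by $W_\alpha$, $\alpha\in X(D)$. The first part of the next theorem is in \cite{We} and \cite{Kr22}, and the second is in \cite{Kr22}.

\begin{thm}[Weissauer, Kr\"amer]\label{T:restrictions}
Let $P$ be a semisimple perverse sheaf on $E$, and let $G=G(P)$.
\begin{enumerate}
\item Every irreducible representation of $G/G^0$ corresponds to $\delta_x$ for a torsion point $x$.
\item There are a diagonalizable subgroup $D\subset G$ and an injective homomorphism $\iota:X(D)\to E$ such that, if $Q\in\langle P\rangle$ corresponds to the representation $W$, then $Z(Q)=\sum_\alpha\dim W_\alpha\,[\iota(\alpha)]$.
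\end{enumerate}
\end{thm}

Our main result solves the inverse problem on elliptic curves. For a linear algebraic group $G$, let $G^u$ be the subgroup generated by all unipotent elements. It is closed, connected and normal, and the identity component of $G/G^u$ is a torus.

\begin{thm}\label{T:main}
Let $E$ be a complex elliptic curve, $G\subset\GL(V)$ a closed subgroup, and $Z$ a zero-cycle on $E$. The following are equivalent.
\begin{enumerate}
\item There is a perverse sheaf $P$ on $E$ with $(G(P),V(P))\simeq(G,V)$ and $Z(P)=Z$.
\item There are a diagonalizable subgroup $D\subset G$ and an injective homomorphism $\iota:X(D)\to E$ such that
$$G=G^u\cdot D\qquad\text{and}\qquad Z=\sum_{\alpha\in X(D)}\dim V_\alpha\,[\iota(\alpha)].$$
\end{enumerate}
If these hold and $G$ is reductive, then $P$ can be chosen semisimple. If moreover $V$ is irreducible, then $P$ can be chosen simple.
\end{thm}

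Here $G$ need not be connected or reductive. For abelian varieties of any dimension, we obtain the following.

\begin{thm}\label{T:abelian}
For a complex abelian variety $A$, the following are equivalent.
\begin{enumerate}
\item $A$ contains an elliptic curve.
\item Every connected linear algebraic group, with any faithful representation, is of the form $(G(P),V(P))$ for a perverse sheaf $P$ on $A$.
\item The additive group $\Ga$ is the Tannaka group of a perverse sheaf on $A$.
\end{enumerate}
\end{thm}

\begin{remark}
Our perverse sheaves come from differential equations, and we do not claim that they are of geometric origin. In particular, we do not address the finer problem of which groups are attached to subvarieties. We also do not determine the reductive groups that occur on a given abelian variety containing no elliptic curve.
\end{remark}

The proof uses the Fourier--Mukai transform of Laumon \cite{La} and Rothstein \cite{Ro}, which turns convolution into the tensor product on the moduli space of flat line bundles. Kr\"amer used it to interpret $G(P)$ as the structure group of a principal bundle \cite{Kr22}. We go in the opposite direction: we construct the bundles first, and then show that they come from regular holonomic $\sD$-modules. For an elliptic curve, the moduli space is the complement of a section in a ruled surface. The relation between sheaves on this surface and filtered $\sD$-modules appears in the work of Ben-Zvi and Nevins \cite{BN}, and its counterpart in nonabelian Hodge theory is the Nahm transform for doubly-periodic instantons \cite{Ja}. The analogous problem on $\Gm$ is related by the Mellin transform to the inverse problem of difference Galois theory, which van der Put and Singer solved for connected groups \cite{vdPS}.

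In \S2, we give some consequences of Theorem \ref{T:main}. In \S3, we prove a criterion for a vector bundle to be the transform of a regular holonomic module. In \S4, we construct bundles satisfying this criterion and compute their sections. The main theorems are proved in \S5.

All varieties and groups are over $\C$, and perverse sheaves have complex coefficients. Coherent sheaves and $\sD$-modules are algebraic. We identify perverse sheaves with regular holonomic $\sD$-modules by the Riemann--Hilbert correspondence. Tensor functors are $\C$-linear and symmetric monoidal.

\section{Exceptional groups and other applications}

We first forget the representation and the zero-cycle.

\begin{coro}\label{C:groups}
A linear algebraic group $G$ is the Tannaka group of a perverse sheaf on $E$ if and only if it contains two commuting semisimple elements whose images generate a Zariski dense subgroup of $G/G^u$. In that case every faithful representation of $G$ occurs. The condition holds for all connected groups.
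\end{coro}

\begin{proof}
A finitely generated abelian group embeds in $E\simeq(\R/\Z)^2$ if and only if its torsion subgroup is generated by two elements. The same condition characterizes the finitely generated subgroups of $(\C^*)^2$. An embedding $X(D)\to(\C^*)^2$ is the same as a pair of elements generating a Zariski dense subgroup of $D$. Since two commuting semisimple elements generate a subgroup with diagonalizable closure, the first two assertions follow from Theorem \ref{T:main}. If $G$ is connected, then a maximal torus $D$ surjects onto the torus $G/G^u$.
\end{proof}

For example, the orthogonal group $\mathrm{O}_n$ occurs for $n\geq3$, whereas $\mathrm{O}_2$ does not. For semisimple groups, one singular point is enough.

\begin{coro}\label{C:one point}
Let $G\neq1$ be a connected semisimple group, and $V$ a faithful irreducible representation. There is an irreducible local system on $E\setminus\{0\}$ whose intermediate extension $P$ satisfies $(G(P),V(P))\simeq(G,V)$. This applies to $F_4$, $E_7$ and $E_8$, in their representations of dimension $26$, $56$ and $248$.
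\end{coro}

\begin{proof}
We have $G=G^u$, so we may take $D=1$ in Theorem \ref{T:main}. The resulting simple perverse sheaf is smooth outside $0$. It is not a skyscraper sheaf, because $\dim V>1$.
\end{proof}

Kr\"amer showed that the monodromy of the Gauss map is induced by the normalizer of $D$ in $G(P)$ \cite{Kr22}. For the Fano surface of a cubic threefold, this monodromy is the whole Weyl group of $E_6$; see \cite{Kr16}. In general it can be trivial, even if $D$ is a maximal torus and the general fiber of the Gauss map is reduced.

\begin{coro}\label{C:Gauss}
In the situation of Corollary \ref{C:one point}, assume that the weight spaces of $V$ for a maximal torus have dimension one. Then $(G,V)$ is also realized by an irreducible local system on the complement of $\dim V$ points of $E$, whose local monodromies are pseudo-reflections. Its Gauss map has trivial monodromy.
\end{coro}

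\begin{proof}
Take for $D$ a maximal torus. Then $Z$ is reduced, and $P$ is simple with full support. For such a sheaf, $m_x(P)$ is the rank of $T_x-1$, where $T_x$ is the local monodromy at $x$. Outside the zero section, the characteristic variety is a disjoint union of cotangent fibers, so the Gauss map is a trivial covering there.
\end{proof}

\section{The Fourier--Mukai transform and a regularity criterion}

Let $\hE=\Pic^0(E)$, and let $\cP$ be the normalized Poincar\'e bundle on $E\times\hE$. For $x\in E$, put $\cL_x=\cP|_{\{x\}\times\hE}$. The map $x\mapsto\cL_x$ is an isomorphism from $E$ onto $\Pic^0(\hE)$.

Let $Y$ be the moduli space of line bundles with connection on $E$. It is the universal vector extension of $\hE$. In particular, $Y\to\hE$ is a $\Ga$-torsor whose class $c\in H^1(\hE,\cO_{\hE})$ is nonzero. Adding a point at infinity to each fiber gives a ruled surface
$$\pi:S=Y\sqcup B\longrightarrow\hE,$$
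and we identify the section $B$ with $\hE$. A local trivialization of the torsor gives a fiber coordinate $u$ with a simple pole along $B$. Two such coordinates differ by a function on the base, and these differences form a cocycle representing $c$. Hence $\cO_S(B)|_B$ is trivial. Moreover, for $k\in\Z$, the bundle $\cA_k=\pi_*(\cO_S(kB)|_{2B})$ has the local basis $u^k,u^{k-1}$, and the binomial formula shows that it is an extension
\begin{equation}\label{E:Atiyah}
0\longrightarrow\cO_{\hE}\longrightarrow\cA_k\longrightarrow\cO_{\hE}\longrightarrow0
\qquad\text{with class } kc.
\end{equation}

We also write $\cP$ for the pullback of the Poincar\'e bundle to $E\times Y$ or $E\times S$, and $p,q$ for the projections from these products to their first and second factors. On $E\times Y$, the bundle $\cP$ carries the universal connection in the direction of $E$. This connection is affine linear in $u$, so it has a simple pole along $E\times B$.

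We use the following properties of the Fourier--Mukai transform \cite{La}, \cite{Ro}; see also \cite{Sc}. It is an equivalence
$$\FM:D^b_{\mathrm{coh}}(\sD_E)\longrightarrow D^b_{\mathrm{coh}}(\cO_Y),$$
and a tensor functor from convolution to the derived tensor product. The derived fiber of $\FM(\cM)$ at a flat line bundle $L$ is the de Rham hypercohomology of $\cM\otimes L$, which lies in degrees $-1,0,1$ when $\cM$ is a module. We have $\FM(\delta_x)\simeq\pi^*\cL_x|_Y$. The inverse is
\begin{equation}\label{E:inverse}
\FM^{-1}(\cF)=Rp_*(\cP^{-1}\otimes q^*\cF)[1],
\end{equation}
where $\sD_E$ acts through the connection on $\cP^{-1}$.

For a regular holonomic module $\cM$, put
$$\Psi(\cM)=(\cH^0\FM(\cM))^{\vee\vee}.$$
This is a reflexive sheaf on a smooth surface, hence a vector bundle.

\begin{lemma}\label{L:Psi}
The functor $\Psi$ is a fully faithful tensor functor from $\cT(E)$ to the category of vector bundles on $Y$. A sequence in $\cT(E)$ is exact if and only if its image is exact outside a finite set. If $\cF$ is a vector bundle on $Y$ and $K=\FM^{-1}(\cF)$ has regular holonomic cohomology, then $\cF\simeq\Psi(\cH^0K)$.
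\end{lemma}

\begin{proof}
Let $\cM$ be holonomic. The hypercohomology of $\cM\otimes L$ in degree $\pm1$ vanishes unless $L^{-1}$ is a submodule or a quotient of $\cM$. Since $\cM$ has finite length, there are only finitely many such $L$. So, outside a finite set, $\FM(\cM)$ is a vector bundle of rank $\chi(\cM)$ placed in degree zero.

The negligible modules on $E$ are the flat vector bundles. They are iterated extensions of flat line bundles, because $\pi_1(E)$ is abelian. By \eqref{E:inverse}, flat line bundles correspond, up to shift, to the structure sheaves of points of $Y$. Thus $\FM$ identifies the complexes with negligible cohomology and the complexes with cohomology of finite length.

For a Serre subcategory $\mathcal B$ of an abelian category $\mathcal C$, one has $D^b(\mathcal C)/D^b_{\mathcal B}(\mathcal C)\simeq D^b(\mathcal C/\mathcal B)$ \cite{Mi}. We therefore get an equivalence
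$$D^b\bigl(\Coh(\sD_E)/\text{negligible}\bigr)\simeq D^b\bigl(\Coh(Y)/\text{finite length}\bigr).$$
The category $\cT(E)$ is a full abelian subcategory of the heart on the left, and by the first paragraph it is mapped into the heart on the right. The resulting functor is exact and fully faithful, so it also reflects exactness. For the same reason, modulo sheaves of finite length, $\cH^i\FM(K)\simeq\FM(\cH^iK)$ whenever $K$ has regular holonomic cohomology.

Finally, morphisms between vector bundles on $Y$ extend uniquely across finite sets. Hence the vector bundles form a full subcategory of $\Coh(Y)/\text{finite length}$, and the isomorphisms expressing the tensor property of $\FM$ extend to the double duals. All the assertions follow.
\end{proof}

The next proposition detects regular holonomicity on the boundary.

\begin{prop}[Regularity criterion]\label{P:criterion}
Let $\cF$ be a vector bundle on $S$ such that
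$$\cF|_B\simeq\bigoplus_{x\in E}\cL_x^{\oplus n_x}.$$
Then $\cF|_Y\simeq\Psi(\cM)$ for a regular holonomic module $\cM$ with $Z(\cM)=\sum n_x[x]$.
\end{prop}

\begin{proof}
Fix $i$, and let $\cM^i=R^ip_*(\cP^{-1}\otimes q^*(\cF|_Y))$. By \eqref{E:inverse}, it is a coherent $\sD_E$-module. Since the inclusion $Y\subset S$ is affine, $\cM^i$ is the direct limit of the coherent $\cO_E$-modules
$$R^ip_*(\cP^{-1}\otimes q^*\cF(kB)),$$
where the direct images are now taken from $E\times S$. Let $\cM^i_k\subset\cM^i$ be the image of the $k$-th term, and let $\partial$ be a nonzero invariant vector field on $E$. The connection has a simple pole along $E\times B$, so
\begin{equation}\label{E:transversal}
\partial\cM^i_k\subset\cM^i_{k+1}.
\end{equation}

As $\cO_S(B)|_B$ is trivial, the long exact sequence of direct images shows that $\cM^i_k/\cM^i_{k-1}$ is a subquotient of $R^ip_*(\cP^{-1}\otimes q^*(\cF|_B))$. This is the classical Fourier--Mukai transform of a sum of line bundles of degree zero. It vanishes for $i\neq1$, and for $i=1$ it is the skyscraper sheaf
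\begin{equation}\label{E:skyscraper}
\bigoplus_x\C(x)^{\oplus n_x}.
\end{equation}

Choose $k$ such that $\cM^i_k$ generates $\cM^i$ over $\sD_E$. Away from the points with $n_x>0$, we have $\cM^i=\cM^i_k$, which is $\cO$-coherent. Hence $\cM^i$ is holonomic. If $z$ is a local coordinate at one of the remaining points, then $z$ annihilates \eqref{E:skyscraper} near that point. Together with \eqref{E:transversal}, this gives $z\partial\cM^i_k\subset\cM^i_k$. So the meromorphic connection $\cM^i[z^{-1}]$ has a lattice stable under $z\partial$, and $\cM^i$ is regular.

By Lemma \ref{L:Psi}, we have $\cF|_Y\simeq\Psi(\cM)$ with $\cM=\cM^1$. To compute $Z(\cM)$, consider the good filtration
$$F_j\cM=\sum_{l\leq j}\partial^l\cM^1_k\subset\cM^1_{k+j}.$$
For large $j$, the length of $F_j\cM/F_{j-1}\cM$ at $x$ is the multiplicity of $T^*_xE$ in the characteristic cycle, which is $m_x(\cM)$. On the other hand, the length of $\cM^1_{k+j}/\cM^1_k$ at $x$ is at most $jn_x$. Thus $m_x(\cM)\leq n_x$ for all $x$. Equality holds, because
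\[
\sum_xm_x(\cM)=\chi(\cM)=\operatorname{rank}\cF=\sum_xn_x.\qedhere
\]
\end{proof}

\section{Unipotent modifications along fibers}

In this section, we fix a linear algebraic group $G$, a diagonalizable subgroup $D\subset G$, and an injective homomorphism $\iota:X(D)\to E$. For a representation $W$ of $G$ and a point $x\in E$, we write $W_x=W_\alpha$ if $x=\iota(\alpha)$, and $W_x=0$ if $x$ is not in the image of $\iota$.

Writing $D$ as a product of copies of $\Gm$ and of groups $\mu_n$, one sees that $H^1_{\text{\'et}}(\hE,D)=\Hom(X(D),\Pic(\hE))$. So there is a $D$-torsor on $\hE$ whose associated vector bundles are
$$\cE_W=\bigoplus_{x\in E}W_x\otimes\cL_x.$$
The functor $W\mapsto\cE_W$ is an exact tensor functor. The bundles $\pi^*\cE_W$ correspond to sums of skyscraper sheaves, so they only realize the group $D$. We modify them along finitely many fibers of $\pi$, without changing their restriction to $2B$.

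Choose nilpotent elements $N_1,\dots,N_r\in\operatorname{Lie}G$ such that the subgroups $\exp(\C N_i)$ generate $G^u$. This is possible because these subgroups generate closed connected subgroups, whose dimensions are bounded. Choose distinct points $a_1,\dots,a_r\in\hE$, and put $C_i=\pi^{-1}(a_i)$. For each $i$, fix a local parameter $t$ at $a_i$, a fiber coordinate $u$ near $a_i$, and a trivialization of the $D$-torsor over $\C[[t]]$. With $w=u^{-1}$, the completed local ring of $S$ at the generic point of $C_i$ is $R_i=\C(w)[[t]]$, and the completion of $\pi^*\cE_W$ there is $W\otimes R_i$. Put
$$g_i=\exp\Bigl(\frac{w^2}{t}N_i\Bigr)\in G(\C[w,t^{-1}]).$$

\begin{definition}
Let $\cF_W$ be the sheaf on $S$ whose sections over an open set $U$ are the rational sections $s$ of $\pi^*\cE_W$ that are regular on $U\setminus\bigcup C_i$ and satisfy
$$s\in g_i(W\otimes R_i)\qquad\text{whenever } C_i\cap U\neq\emptyset.$$
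\end{definition}

\begin{lemma}\label{L:modification}
The assignment $W\mapsto\cF_W$ is a tensor functor from $\Rep(G)$ to vector bundles on $S$. It takes short exact sequences to sequences that are exact outside a finite set. The identification of $\cF_W$ with $\pi^*\cE_W$ outside $\bigcup C_i$ extends to an isomorphism
\begin{equation}\label{E:framing}
\cF_W|_{2B}\simeq\pi^*\cE_W|_{2B}.
\end{equation}
\end{lemma}

\begin{proof}
For large $m$, the sheaf $\cF_W$ is a quasi-coherent subsheaf of $\pi^*\cE_W(m\sum C_i)$ containing $\pi^*\cE_W(-m\sum C_i)$. Hence it is coherent, and its completion at the generic point of $C_i$ is $g_i(W\otimes R_i)$. It is reflexive, being defined by conditions at points of codimension one. So it is a vector bundle.

Since $g_i$ is a point of $G$, its action commutes with morphisms and tensor products of representations. Thus $W\mapsto\cF_W$ is a functor, which is exact at every point of codimension at most one. The vector bundles $\cF_W\otimes\cF_{W'}$ and $\cF_{W\otimes W'}$ have the same generic fiber and agree in codimension one, so they are equal. The compatibilities required of a tensor functor can be checked at the generic point, where they are those of $W\mapsto\cE_W$.

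It remains to check \eqref{E:framing} at the point $B\cap C_i$, where the completed local ring is $\C[[t,w]]$ and $B$ is defined by $w=0$. The completed stalk of $\cF_W$ at this point is
$$g_i(W\otimes\C[[t,w]]).$$
Indeed, both modules are free, and they agree after inverting $t$ and after localizing and completing at the prime $(t)$. Since $g_i\equiv1$ modulo $w^2$, the reduction of this module modulo $w^2$ is identified with $W\otimes\C[[t,w]]/(w^2)$.
\end{proof}

By Proposition \ref{P:criterion}, the restriction to $B$ already ensures that $\cF_W|_Y$ comes from a perverse sheaf. We use the restriction to $2B$ to exclude sections with poles at infinity.

\begin{prop}\label{P:sections}
For every $x\in E$, there is an isomorphism, natural in $W$,
$$H^0(Y,\cF_W\otimes\pi^*\cL_x^{-1})\simeq W_x\cap W^{G^u}.$$
\end{prop}

\begin{proof}
Put $\cE=\cE_W\otimes\cL_x^{-1}$ and $\cF=\cF_W\otimes\pi^*\cL_x^{-1}$. The bundle $\cE$ is the direct sum of $W_x\otimes\cO_{\hE}$ and of nontrivial line bundles of degree zero. Hence $H^0(\hE,\cE)=W_x$.

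Let $s$ be a nonzero section of $\cF$ over $Y$, and let $k\in\Z$ be the smallest integer such that $s\in H^0(S,\cF(kB))$. By \eqref{E:framing}, its restriction to $2B$ is a section of $\cE\otimes\cA_k$. Let $v\in H^0(\hE,\cE)=W_x$ be the image of this section under the surjection in \eqref{E:Atiyah}. By the minimality of $k$, we have $v\neq0$. The connecting homomorphism sends $v$ to
$$v\otimes kc\in W_x\otimes H^1(\hE,\cO_{\hE})\subset H^1(\hE,\cE),$$
and this element vanishes because $v$ lifts. Since $c\neq0$, it follows that $k=0$.

Thus $s$ is a regular section of $\pi^*\cE$ outside $\bigcup C_i$. It is constant along the fibers there, so it is the pullback of its restriction to $B$. In other words, $s=\pi^*v$.

We now decide which $v\in W_x$ occur. In the chosen formal trivialization at $a_i$, and any local trivialization of $\cL_x$, the section $\pi^*v$ is the vector $v$ multiplied by a unit of $\C[[t]]$. So it is a section of $\cF$ if and only if, for every $i$, the vector
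$$g_i^{-1}v=v-\frac{w^2}{t}N_iv+\frac{w^4}{2t^2}N_i^2v-\cdots$$
has no pole in $t$. This means that $N_iv=0$ for all $i$, that is, that $v$ is fixed by $G^u$. The map $v\mapsto\pi^*v$ is the required natural isomorphism.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{T:main}]
We first assume (2), and apply the construction of \S4.

\medskip
\noindent\emph{Construction of the perverse sheaf.}
By Lemma \ref{L:modification} and Proposition \ref{P:criterion}, each bundle $\cF_W|_Y$ lies in the essential image of $\Psi$. Lemma \ref{L:Psi} therefore gives an exact tensor functor
$$\Phi:\Rep(G)\longrightarrow\cT(E),\qquad\Psi(\Phi(W))\simeq\cF_W|_Y.$$
Put $P=\Phi(V)$. By Proposition \ref{P:criterion}, we have $Z(P)=Z$. By Proposition \ref{P:sections} and the full faithfulness of $\Psi$, there are isomorphisms
\begin{equation}\label{E:Hom}
\Hom_{\cT(E)}(\delta_x,\Phi(W))\simeq W_x\cap W^{G^u},
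\end{equation}
natural in $W$.

\medskip
\noindent\emph{Its Tannaka group.}
Let $H=G(P)$. Since $V$ is faithful, it generates $\Rep(G)$ as a rigid abelian tensor category. Hence $\Phi$ takes values in $\langle P\rangle=\Rep(H)$, and every object of $\langle P\rangle$ is a subquotient of some $\Phi(W)$. All fiber functors on $\Rep(G)$ over $\C$ are isomorphic. By Tannaka duality \cite[Proposition 2.21]{DM}, we can therefore identify $H$ with a closed subgroup of $G$, in such a way that $\Phi$ is the restriction functor.

By Chevalley's theorem, $H$ is the stabilizer of a line $\ell$ in some representation $W$ of $G$. By Theorem \ref{T:KW}, the $H$-representation $\ell$ corresponds to $\delta_x$ for some $x\in E$. Put
$$W'=W_x\cap W^{G^u}.$$
The group $G^u$ acts trivially on $W'$, and $D$ acts by scalars. Since $G=G^u\cdot D$, the subspace $W'$ is a subrepresentation on which all of $G$ acts by scalars. By \eqref{E:Hom}, the inclusion $W'\subset W$ induces a bijection
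$$\Hom_H(\ell,W')\longrightarrow\Hom_H(\ell,W).$$
It follows that $\ell\subset W'$. So $G$ stabilizes $\ell$, and $H=G$. This proves (1).

If $G$ is reductive, then $P$ is a semisimple object of $\cT(E)$. It is then isomorphic in $\cT(E)$ to the direct sum of its nonnegligible simple constituents, and replacing $P$ by this sum does not change $Z(P)$. If $V$ is irreducible, there is only one such constituent.

\medskip
\noindent\emph{The converse.}
Assume (1). The semisimplification of $P$ has the same zero-cycle as $P$, and its Tannaka group is the quotient of $G$ by its unipotent radical. We identify this quotient with a Levi subgroup $L\subset G$; the restriction of $V$ to $L$ is the semisimplification of $V$. The unipotent radical is contained in $G^u$, so condition (2) for $L$ implies condition (2) for $G$. We may thus assume that $P$ is semisimple. Take $D$ and $\iota$ as in Theorem \ref{T:restrictions}(2). We must show that $D$ surjects onto $\overline G=G/G^u$.

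Let $Q\in\langle P\rangle$ be a semisimple perverse sheaf without negligible summands, corresponding to a faithful representation of $\overline G$. Then $G(Q)=\overline G$. We claim that $Q$ has finite support. By Theorem \ref{T:restrictions}(1), there is an integer $n>0$ such that the irreducible representations of $\overline G/\overline G^0$ correspond to skyscraper sheaves at $n$-torsion points. The direct image $[n]_*$ under multiplication by $n$ is an exact tensor endofunctor of $\cT(E)$. It induces an embedding $G([n]_*Q)\subset\overline G$. It sends the skyscraper sheaves just mentioned to $\delta_0$, so the image lies in the torus $\overline G^0$. Therefore $[n]_*Q$ is a sum of objects of dimension one in $\cT(E)$, that is, of skyscraper sheaves.

Suppose that $Q$ had a simple summand $Q'$ with full support. Since $[n]$ is finite \'etale, $[n]_*Q'$ would be a semisimple perverse sheaf with no punctual summand, and it would have positive Euler characteristic. It would then have a nonnegligible simple summand with full support. This contradiction proves the claim.

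Consequently $\overline G$ is diagonalizable, and each of its characters corresponds to some $\delta_x$. By Theorem \ref{T:restrictions}(2), the restriction of this character to $D$ is $\iota^{-1}(x)$. So $X(\overline G)\to X(D)$ is injective, and $D\to\overline G$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:abelian}]
Suppose that $A$ contains an elliptic curve. After a translation, it is a subgroup $i:E\hookrightarrow A$. The functor $i_*$ commutes with convolution and preserves Euler characteristics. It identifies the perverse sheaves on $E$ with a full subcategory, closed under subquotients, of the perverse sheaves on $A$. Hence $(G(i_*P),V(i_*P))\simeq(G(P),V(P))$, and (1) implies (2) by Corollary \ref{C:groups}. Clearly (2) implies (3).

Assume now that $A$ contains no elliptic curve. Let $N$ be a simple negligible perverse sheaf on $A$. By the structure theorem for such sheaves \cite{KW}, \cite{Sc}, there is a nonzero abelian subvariety $A'\subset A$, with quotient map $f:A\to A/A'$, such that
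$$N\simeq L\otimes f^*N'[\dim A']$$
for a rank one local system $L$ on $A$ and a perverse sheaf $N'$ on $A/A'$. Since $\dim A'\geq2$, the stalks of $N$ lie in degrees at most $-2$. Therefore
$$\Ext^1(N,\delta_0)=\cH^{-1}(N)_0^\vee=0.$$
Applying this to the Verdier dual of $N$ gives $\Ext^1(\delta_0,N)=0$. We also have $\Ext^1(\delta_0,\delta_0)=0$.

If $G(P)$ is unipotent, then every simple constituent of $P$ is either negligible or isomorphic to $\delta_0$. The three vanishings show that $P$ is the direct sum of a negligible perverse sheaf and of copies of $\delta_0$. So $G(P)$ is trivial. In particular $\Ga$ does not occur, and (3) implies (1).
\end{proof}

\end{document}
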